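# The Second Law Fixes the Gravitational Entropy of the Matter Power Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract:** Matter in the early universe was smooth. If smooth matter has low gravitational entropy, inflation supplies the low entropy beginning that the second law needs. However, this argument has lacked an equation $S_{grav}=f(P(k,t))$ relating entropy to the matter power spectrum. We find all such equations in Newtonian cosmology, with black holes treated as point masses. We require only that $f$ be differentiable and that it never decrease in any ensemble of universes that start close to uniform Hubble flow. There are two results. (1) The entropy can depend on the spectrum only through its limit at high wavenumber, and smooth matter is a global minimum. If the entropy is additive and has no explicit time dependence, it is the Bekenstein–Hawking entropy up to a constant factor. Thus, the $M^2$ law for black holes is derived. (2) Before black holes form, no function of the instantaneous spectrum provides an arrow of time. If the kinetic energy is also supplied, the only variable that provides one is the Layzer–Irvine energy. Both results are non-perturbative.

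## 1. Smooth Matter, the Second Law, and the Missing Equation for Gravitational Entropy

The early universe contained nearly uniform matter and radiation close to thermal equilibrium. Today it contains galaxies and black holes, and its entropy is much larger [1]. Penrose [2] reconciled these facts by assigning low gravitational entropy to uniform matter. Patel and Lineweaver [3] argued that inflation produces such matter and thereby solves the cosmic initial entropy problem. They also identified a gap in the argument. No formula $S_{grav}=f(P(k,t))$ was available, so the rise of entropy with collapse had to be postulated.

Several candidates exist. Brandenberger, Mukhanov and Prokopec [4] built an entropy from the two-point functions of linear perturbations. Hosoya, Buchert and Morita [5] proposed $\int\rho\ln(\rho/\bar\rho)$, which reduces at lowest order to the density variance and is related to the Weyl curvature [6]. Clifton, Ellis and Tavakol [7] used the Bel–Robinson tensor. The last two proposals have been evaluated on the linear power spectrum [8]. In exact dust solutions, such entropies can fall while decaying modes dominate [9,10]. Recent studies find that Shannon entropies of the cosmic web decrease as it forms [11,12]. Wallace has questioned the premise itself:

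> …our model — for all its simplicity — seems to give us some grounds for scepticism as to whether gravitational collapse is really an entropy-increasing process.
>
> —Wallace [13]

These works choose a formula and test it. Here we start from the second law and determine every formula compatible with it. We know of no earlier classification of this kind. The additive solution is unique up to normalization:

$$S_{grav}=\frac{4\pi k_BG}{\hbar c}\,\bar\rho^{\,2}V\lim_{k\to\infty}P(k,t),\tag{1}$$

where $\bar\rho$ is the mean comoving matter density and $V$ is the comoving volume.

It is easy to make a candidate entropy decrease by reversing all velocities, as Loschmidt did. That objection applies equally to ordinary entropy, and the past hypothesis answers it. We therefore test candidates only on universes that begin with exactly uniform density and arbitrarily small departures from Hubble flow.

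## 2. The Power Spectrum of Matter and Black Holes

*2.1. Histories and Ensembles*

The background is a flat Friedmann universe with $\Lambda\ge0$:

$$\tfrac12\dot a^2=\frac{\mu}{a}+\frac{\Lambda a^2}{6},\qquad \mu=\frac{4\pi G\bar\rho}{3}.\tag{2}$$

A *history* gives the comoving mass distribution $\bar\rho\,d^3x+\nu_t(d^3x)$ at each time $t\ge t_i$. The perturbation $\nu_t$ is a finite signed measure of total mass zero. Its point masses $M_j$ are the black holes. The angle average of its squared Fourier transform is

$$\Pi(k,t)=\iint\frac{\sin k|x-x'|}{k|x-x'|}\,\nu_t(d^3x)\,\nu_t(d^3x').\tag{3}$$

This is the extensive form of the power spectrum: for a perturbation occupying a volume $V$, we have $\Pi=\bar\rho^{\,2}VP$.

We fix any class of histories with three properties.

- **(A1)** It contains the uniform universe and the top-hat solutions of Section 3.
- **(A2)** Matter that is in one black hole at some time is in one black hole at all later times.
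- **(A3)** $\Pi(k,t)$ is right-continuous in $t$, uniformly in $k$.

Black holes may form, accrete and merge, and (A3) lets the spectrum jump when they do. The remaining histories need have no symmetry and may include gas physics.

An *ensemble* is a finite set of histories with probabilities. Its spectrum is the mean of theirs. A spectrum is *attainable* at time $t$ if some ensemble has it then. The attainable spectra form a convex set.

*2.2. Black Holes Produce a Plateau*

The following is a form of Wiener's lemma. In cosmology it is familiar as the shot noise of black holes [14].

**Lemma 1.** *The limit $\Pi_\infty(t)=\lim_{k\to\infty}\Pi(k,t)$ exists, equals the ensemble mean of $\sum_jM_j^2$, and never decreases.*

**Proof.** The kernel in (3) is bounded by one. As $k\to\infty$ it tends to zero except where $x=x'$. Dominated convergence gives $\sum_jM_j^2$. By (A2), each later black hole has at least the total mass of the earlier ones it contains. Its squared mass is therefore at least the sum of their squared masses. ∎

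Every spectrum thus belongs to the space $X$ of continuous functions on $[0,\infty]$ that vanish at $k=0$, with the supremum norm. By the Riesz theorem, the continuous linear functionals on $X$ are the finite signed measures on $(0,\infty]$. The point $k=\infty$ may carry weight.

## 3. Smooth Initial Conditions Produce Collapse and Rebound

Our test solutions are assembled from known pieces. They are pulsating uniform balls like those of Kurth [15], with the tangential velocities of an Einstein cluster [16], placed in an Einstein–Straus cavity [17].

Fix a tolerance $0<\epsilon<1$, as small as desired. At $t_i$ the density is exactly uniform. A particle at comoving radius $q\le L$ has radial velocity $(1-\eta)\dot a_iq$. It also has tangential speed $hq/a_i$, with directions distributed uniformly in the tangent plane. We take

$$0<\eta<\epsilon,\qquad 0\le h\le\eta\,a_i\dot a_i .$$

Matter at $q>L$ follows the Hubble flow. Every peculiar speed is less than $\sqrt2\,\epsilon$ times the Hubble speed $\dot a_iq$. We call the resulting history a *top-hat*. Its mass is $M=\mu L^3/G$.

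A particle with label $q\le L$ has angular momentum $hq^2$ per unit mass. It moves at physical radius $qy(t)$, where

$$\ddot y=-\frac{\mu}{y^2}+\frac{h^2}{y^3}+\frac{\Lambda y}{3},\qquad e=\frac{\dot y^2}{2}+\frac{h^2}{2y^2}-\frac{\mu}{y}-\frac{\Lambda y^2}{6}.\tag{4}$$

The energy $e$ is constant, and the initial data give $-e_*\le e<0$ with $e_*=\epsilon\dot a_i^2$. The orbit $y(t)$ does not depend on $L$.

By (2) and (4), $\dot y^2<\dot a^2$ whenever $y=a$. Hence $y<a$ after $t_i$. The ball stays inside its cavity, and by Newton's theorem the exterior is undisturbed. The solution is exact.

The ball remains uniform, with comoving radius $r=Ly/a$. Its spectrum is

$$\Pi=M^2Q_{r,L},\qquad Q_{r,L}(k)=[U(kr)-U(kL)]^2,\qquad U(z)=\frac{3(\sin z-z\cos z)}{z^3}.\tag{5}$$

We will use $|U|\le U(0)=1$ and $U(z)^2\le\text{const}/(1+z^4)$.

If $h>0$, conservation of $e$ keeps $y$ positive. If $h=0$ and $\eta$ exceeds a threshold $\eta_c\ge0$, the ball reaches $y=0$ at a time $T(\eta)$. It is then a black hole, and (5) holds with $r=0$ from that time on. In both cases (A2) and (A3) hold.

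As usual in spherical collapse, $T(\eta)$ is continuous and diverges as $\eta\downarrow\eta_c$. We take $t_i$ early enough that $\eta_c<\epsilon$, and put $t_*=T(\epsilon)$. Every time after $t_*$ is the collapse time of some top-hat.

**Lemma 2.** *Let $I\subset(t_*,\infty)$ be a bounded open interval, and let $r>0$ and $r'\ge0$. For every sufficiently large $L$, some top-hat has radius $r$ at one time in $I$ and radius $r'$ at a later time in $I$. If $r'>0$, it can be chosen with $h>0$.*

**Proof.** Choose $\eta$ with $T(\eta)\in I$. For $r'=0$, take $h=0$ and $L$ large enough that the radius exceeds $r$ at some time in $I$ before the collapse.

Now let $r'>0$. Equation (4) gives

$$\frac{d^2(y^2)}{dt^2}=4e+\frac{2\mu}{y}+\frac{4\Lambda y^2}{3}.$$

If $y\le\zeta\le\mu/(4e_*)$, the right side is at least $\mu/\zeta$. Since $0\le y^2\le\zeta^2$, a visit to this region lasts at most $\tau=(8\zeta^3/\mu)^{1/2}$.

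Choose $\zeta$ so small that the orbit with $h=0$ falls through $y=\zeta$ at a time $t_1$ with $[t_1,t_1+\tau]\subset I$. By continuous dependence, the same holds for all small $h>0$. Such an orbit cannot reach zero, so it returns to $\zeta$ within $I$. At its minimum $y_m$, Equation (4) gives

$$\frac{h^2}{2y_m^2}\ge\frac{\mu}{y_m}-e_*\ge\frac{3\mu}{4y_m},\qquad\text{so}\qquad y_m\le\frac{2h^2}{3\mu}.$$

Take $L$ so large that $L\zeta/a>\max(r,r')$ throughout $I$. Then take $h$ so small that $Ly_m/a<\min(r,r')$ throughout $I$. The ball passes through $r$ on the way in and $r'$ on the way out. ∎

Thus, a smooth beginning can lead to any two positive radii in either order.

## 4. The Second Law Selects the Bekenstein–Hawking Entropy

Let $F(\Pi,t)$ be a candidate entropy. It may be nonlinear and may depend explicitly on time. We say that it *obeys the second law* if $F(\Pi(\cdot,t),t)$ is non-decreasing for $t>t_*$ in every ensemble.

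*4.1. Finite Wavenumbers Carry No Entropy*

We first show that uniform balls detect any dependence on finite wavenumbers.

**Lemma 3.** *Let $w$ be a signed measure on $(0,\infty)$ with $\int(1+k^4)^{-1}|w|(dk)<\infty$. If $J(r)=\int U(kr)^2\,w(dk)$ is constant for $r>0$, then $w=0$.*

**Proof.** Letting $r\to\infty$ shows that $J=0$, by dominated convergence.

Put $g(z)=z^6U(z)^2/9=(\sin z-z\cos z)^2$. Differentiation gives $(g'/z)''=4z\sin2z$. With $\chi(r)=e^{-r^2/s}$ and $s>0$, it follows that

$$\int_0^\infty\chi\,\partial_r^2\!\left[\frac{\partial_rg(kr)}{r}\right]dr=4k^5\int_0^\infty r\chi\sin(2kr)\,dr=2\sqrt\pi\,s^{3/2}k^6e^{-sk^2}.$$

Integrate the left side by parts three times. The boundary terms vanish because $g(z)=O(z^6)$ at the origin. We obtain

$$e^{-sk^2}=\int_0^\infty m_s(r)\,U(kr)^2\,dr,\qquad m_s(r)=-\frac{r^6(\chi''/r)'}{18\sqrt\pi\,s^{3/2}}.$$

The function $m_s$ is $O(r^4)$ at the origin and decays rapidly at infinity. Also, $\int U(kr)^2|w|(dk)\le\text{const}\,(1+r^{-4})$. Fubini's theorem therefore gives

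$$\int e^{-sk^2}w(dk)=\int_0^\infty m_s(r)J(r)\,dr=0$$

for all $s>0$. By uniqueness of the Laplace transform, $w=0$. ∎

**Theorem 1.** *Let $F$ be Fréchet differentiable on $X\times(t_*,\infty)$. Then $F$ obeys the second law if and only if, on attainable spectra,*

$$F(\Pi,t)=\varphi(\Pi_\infty,t),$$

*where $\varphi$ is non-decreasing in each argument.*

**Proof.** Sufficiency follows from Lemma 1. For necessity, we add a rare, massive top-hat to an arbitrary ensemble. The top-hat rebounds before the rest of the ensemble has time to change.

*Step 1.* Fix $t_0>t_*$ and an ensemble with spectrum $\Pi_0(t)$. The derivative of $F$ with respect to $\Pi$ at $(\Pi_0(t_0),t_0)$ is a finite signed measure $w$ on $(0,\infty]$.

Fix $r>0$, $r'\ge0$ and $\theta>0$. Lemma 2 supplies top-hats with $L_n\to\infty$ that have radius $r$ at $t_n$ and radius $r'$ at $t_n'$, where

$$t_0<t_n<t_n'<t_0+1/n .$$

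Give the $n$th top-hat probability $\theta/M_n^2$, which tends to zero, and give the original ensemble the remainder. By (5) and (A3), the new ensemble has spectrum

$$\Pi_0(t_0)+\theta Q_{r,L_n}+o(1)$$

at $t_n$. The same holds at $t_n'$ with $r'$ in place of $r$. The errors tend to zero in $X$ as $n\to\infty$.

Since $\|Q_{r,L}\|\le4$ for all $r$ and $L$, differentiability and the second law give

$$0\le\theta\int\left(Q_{r',L_n}-Q_{r,L_n}\right)dw+R_n ,$$

where $\limsup_n|R_n|=o(\theta)$ as $\theta\to0$. Now $U(kL_n)\to0$ boundedly on $(0,\infty]$. Let $n\to\infty$, divide by $\theta$, and let $\theta\to0$:

$$\int\left[U(kr')^2-U(kr)^2\right]w(dk)\ge0.\tag{6}$$

At $k=\infty$, the value of $U(kr)$ is zero for $r>0$ and one for $r=0$.

*Step 2.* When both radii are positive we may exchange them, so (6) is an equality. By Lemma 3, $w$ vanishes on $(0,\infty)$. Setting $r'=0$ in (6) then shows that the weight at $k=\infty$ is non-negative. Thus, at every attainable spectrum, the derivative of $F$ in a direction $\Delta\Pi$ is a non-negative multiple of $\Delta\Pi_\infty$.

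*Step 3.* The segment joining two attainable spectra is attainable. Apply the mean value theorem along it. Spectra with equal plateaus have equal $F$, and a higher plateau cannot give a smaller $F$. Hence $F=\varphi(\Pi_\infty,t)$, with $\varphi$ non-decreasing in its first argument.

Finally, fix $t>t_*$ and $\sigma\ge0$. Take a top-hat with $M^2\ge\sigma$ that becomes a black hole before $t$. Give it probability $\sigma/M^2$, and give the uniform universe the remainder. This ensemble has plateau $\sigma$ from time $t$ on. Hence $\varphi(\sigma,t)$ is defined for every $\sigma\ge0$ and is non-decreasing in $t$. ∎

The spectra of widely separated perturbations add, and so should their entropies. We call $F$ *additive* if $F(\Pi_1+\Pi_2)=F(\Pi_1)+F(\Pi_2)$.

**Corollary.** *Let $F$ be as in Theorem 1 and obey the second law.*

1. *At each time, every state without black holes minimizes $F$ among attainable spectra.*
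2. *If $F$ is additive and has no explicit time dependence, then on attainable spectra $F=\kappa\langle\sum_jM_j^2\rangle$ for a constant $\kappa\ge0$.*

**Proof.** A state without black holes has $\Pi_\infty=0$, which proves the first claim. For the second, use the ensembles at the end of Step 3. For a fixed top-hat, their spectra are constant in time and proportional to $\sigma$. Therefore $\varphi$ is independent of $t$ and additive in $\sigma$. A monotone additive function is linear. ∎

The Bekenstein–Hawking value for one Schwarzschild black hole [18,19] fixes $\kappa=4\pi k_BG/\hbar c$ and gives Equation (1). This constant is the only input from black hole thermodynamics.

The excluded candidates can fail by a wide margin. Consider $F=\int\Pi\,dw$ for a finite positive measure $w\ne0$ on $(0,\infty)$. In Lemma 2, take $r$ small, $r'$ large and $L$ larger still. Then $F/M^2$ falls from nearly the total weight of $w$ to nearly zero. Such an entropy can lose almost all of its value in one rebound.

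*4.2. How Extreme Must the Test Perturbations Be?*

The proof of Theorem 1 uses rare ensemble members and lets $M\to\infty$ at fixed radius. Newtonian gravity allows this, but the speeds eventually become relativistic. For linear candidates neither device is needed. Consider

$$F=\kappa\,\Pi_\infty+\iint\Gamma(|x-x'|)\,\nu(d^3x)\,\nu(d^3x'),\tag{7}$$

with $\Gamma$ continuous on $[0,\infty)$. By (3), every continuous linear functional on $X$ has this form.

Fix one rebounding orbit from Lemma 2, on which $y/a$ falls from $\xi_2$ to $\xi_1$ and returns to $\xi_2$, where $0<\xi_1<\xi_2<1$. Use only the top-hats with this orbit and with $L<L_0$. Their speeds are at most a constant times $L_0$, so they are non-relativistic for a suitable $L_0$.

**Theorem 2.** *If (7) never decreases on these individual top-hats, then $F=\kappa\sum_jM_j^2$ for every perturbation with diameter less than $L_0$ and zero dipole moment.*

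**Proof.** Let $A(r,L)$ be the mean of $\Gamma(|x-x'|)$ over two concentric balls of radii $r$ and $L$. On a top-hat,

$$F/M^2=A(r,r)-2A(r,L)+A(L,L).\tag{8}$$

The density is the same at the two ends of the rebound, so $F$ is constant during it. Thus (8) is independent of $r$ on the wedge $\xi_1L<r<\xi_2L$, $0<L<L_0$. On this wedge, $A(r,L)$ is a function of $r$ plus a function of $L$.

Put $\Psi(u)=\int_0^uv\,\Gamma(v)\,dv$. The mean of $\Gamma$ over two concentric spheres of radii $r<L$ is $[\Psi(L+r)-\Psi(L-r)]/(2rL)$. Therefore

$$\Psi(L+r)-\Psi(L-r)=\frac{2}{9rL}\,\partial_r\partial_L\!\left(r^3L^3A\right)=L\,b_1(r)+r\,b_2(L)$$

for some $b_1$ and $b_2$, with derivatives taken as distributions. Applying $\partial_r^2\partial_L^2$ gives $\Psi^{(4)}(L+r)=\Psi^{(4)}(L-r)$. Since $L+r$ and $L-r$ are independent coordinates, $\Psi^{(5)}=0$ on $(0,L_0)$. Continuity of $\Gamma=\Psi'/u$ at zero then gives

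$$\Gamma(u)=\gamma_0+\gamma_1u+\gamma_2u^2\qquad(0\le u<L_0).$$

The $\gamma_0$ term contributes nothing to (7), because $\nu$ has zero mass. The $\gamma_2$ term contributes $-2\gamma_2|\int x\,\nu(d^3x)|^2$, which vanishes with the dipole moment.

It remains to remove $\gamma_1$. The mean distance from an interior point $x$ to the points of a ball of radius $L$ is $3L/4+|x|^2/(2L)-|x|^4/(20L^3)$. For $L<L_0/2$, the part of (8) that depends on $r$ is therefore

$$\gamma_1\left(\frac{36r}{35}-\frac{3r^2}{5L}+\frac{3r^4}{70L^3}\right).$$

This is constant on an interval only if $\gamma_1=0$. ∎

## 5. What Increases before Black Holes Form?

Equation (1) stays at zero while diffuse matter clusters. One might hope to do better with functionals that diverge on point masses and so escape Theorem 1. One example is the potential energy. Another is the variance $\int k^2\Pi\,dk$, which by Parseval's theorem is proportional to the integrated square of the tidal (Newtonian Weyl) tensor. One might also supply information about velocities. We now allow both changes.

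Let $Y$ be the space of continuous spectra for which $(1+k)^{7/2}\Pi(k)$ vanishes at zero and infinity, with norm $\sup_k(1+k)^{7/2}|\Pi|$. Both examples are continuous on $Y$. Let $K$ be the mean kinetic energy of peculiar motions, including random motions. The potential and total peculiar energies are

$$W=-\frac{G}{\pi a}\int_0^\infty\Pi\,dk,\qquad E=K+W .$$

In this section we use any class of histories without black holes for which $(\Pi,K)$ is right-continuous in $Y\times\mathbb R$. It must contain the uniform universe and the top-hats with $h>0$. These qualify because their spectra are $O(k^{-4})$, locally uniformly in time.

**Theorem 3.** *Let $F(\Pi,K,t)$ be Fréchet differentiable on $Y\times\mathbb R\times(t_*,\infty)$ and obey the second law. Then, on attainable states, $F$ is a function of $E$ and $t$ alone. If $F$ does not involve $K$, it is a function of $t$ alone.*

**Proof.** At an attainable state at time $t_0$, the derivative of $F$ has the form $\int\Delta\Pi\,dw+\beta\,\Delta K$, where $\int(1+k)^{-7/2}|w|(dk)<\infty$.

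For a top-hat, with $H=\dot a/a$,

$$K=\frac{3}{10}ML^2\left[(\dot y-Hy)^2+\frac{h^2}{y^2}\right].$$

Let $L\to\infty$ at fixed $r>0$, so that $y=ar/L\to0$. By (4), the bracket is $2\mu/y+O(1)$. Using $GM=\mu L^3$ and $\int_0^\infty U^2dz=3\pi/5$, we find

$$\frac{K}{M^2}\to\frac{3G}{5ar}=\frac{G}{\pi a}\int_0^\infty U(kr)^2\,dk .$$

Also, $Q_{r,L}\le\text{const}\,(1+k)^{-4}$ uniformly for $L\ge r$. The pairs $(Q_{r,L},K/M^2)$ are thus bounded in $Y\times\mathbb R$, and dominated convergence applies.

Step 1 of Theorem 1 now goes through for all $r,r'>0$. It gives (6) with $w$ replaced by

$$w+\frac{\beta G}{\pi a(t_0)}\,dk .$$

Exchanging the radii and applying Lemma 3 shows that this measure vanishes. The derivative of $F$ is therefore $\beta\,\Delta E$. The mean value theorem along attainable segments gives the first claim. If $F$ does not involve $K$, then $\beta=0$, which gives the second. ∎

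The one surviving variable does provide an arrow of time. Collisionless matter obeys the Layzer–Irvine equation $\dot E=-H(2K+W)$ [20,21]. With $B=-aE$, two standard forms of this equation are

$$\dot B=\dot aK\ge0,\qquad B(a)=\frac1a\left[a_iB(a_i)+\frac G\pi\int_{a_i}^ada'\int_0^\infty\Pi(k,a')\,dk\right].\tag{9}$$

Thus, $B$ increases strictly whenever anything moves relative to the Hubble flow. Apart from its initial value, it is determined by the history of the power spectrum. What Theorem 3 adds is that no other combination of $\Pi$ and $K$ can serve. We do not call $B$ an entropy, since it is an energy and has not been obtained by counting states.

*What Does This Mean for Inflation?*

Patel and Lineweaver [3] need two statements about gravitational entropy. The first is that the matter left by inflation has little of it. The Corollary proves this for every admissible $f$, provided that no primordial black holes are made. The amplitude and shape of the primordial spectrum do not matter. The minimum is shared by all states without black holes, and the progress of clustering among those states is recorded by (9).

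The second statement is that gravitational entropy can greatly exceed that of the cosmic microwave background. With $\bar\rho\simeq2.6\times10^{-27}\ \mathrm{kg\,m^{-3}}$, Equation (1) overtakes the photon entropy density of $1.5\times10^9\,k_B\,\mathrm{m^{-3}}$ once the plateau of $P$ exceeds $3\times10^{-4}\ \mathrm{pc^3}$. The supermassive black hole census of [1] corresponds to a plateau of roughly $2\times10^{2}\ \mathrm{kpc^3}$.

Two parts of the picture in [3] need revision. A function of $P(k,t)$ that obeys the second law cannot register the diffuse stage of collapse. Entropy produced in that stage must be sought in velocities and radiation, as argued in [12,13]. Nor can such a function register evaporation, which removes the plateau. The entropy then passes to the Hawking radiation [22] and must be counted separately.

## 6. Summary and Conclusions

We have determined all differentiable gravitational entropies of the form $f(P(k,t))$ that obey the second law for smooth initial conditions. Each depends on the spectrum only through its high-wavenumber plateau and is minimized by smooth matter. Additivity leaves only the Bekenstein–Hawking entropy, up to normalization. Without black holes, the only combination of the spectrum and the kinetic energy that provides an arrow of time is the Layzer–Irvine energy.

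These results have limits. The dynamics is Newtonian, and black hole spin and gravitational wave losses are neglected. The test solutions are spherical and sharp-edged. We require the second law for all of them, so a functional that we exclude may still increase along one particular ensemble, such as the Gaussian ensemble of $\Lambda$CDM. Proposals that use information beyond $P$ and $K$, such as [7], are not classified. We also do not explain why inflation began.

Within these limits, the low gravitational entropy of the early universe does not have to be postulated. It follows from the second law once gravitational entropy is taken to be a function of the power spectrum.
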